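\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=purple, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbR}{\mathbb R}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ket}[1]{| #1 \rangle}

\title{A short construction of the genus zero\\ functorial CFT of a conformal net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Henriques and Tener proved that the vacuum sector of any conformal net is an algebra over the operad of conformal discs, whose operations are bounded maps on Hilbert space tensor products.
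We give a simpler proof of their theorem in its full generality, including discs that touch the outer boundary and holomorphic dependence on parameters.
Given two discs with insertions, we place a product vector in a third, auxiliary disc.
Haag duality then gives an exact formula for the norm of the result, and an average over rotations replaces the product vector by the vacuum.
We also give a short derivation of the trace class condition.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{conformal net} describes a unitary chiral conformal field theory through its local observables, which form von Neumann algebras $\cA(I)$ attached to the intervals of the circle.
A \emph{functorial} conformal field theory instead attaches operators to Riemann surfaces.
Henriques and Tener \cite{HT26} recently showed how to pass from the first description to the genus zero vacuum part of the second.
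The purpose of this article is to give a simpler proof of their theorem.

\subsubsection*{Statement of the main result}

Let $\bbD\subset\bbC$ be the closed unit disc. All holomorphic maps below are smooth up to the boundary.

\begin{defn}
A \emph{disc} is a bordered Riemann surface biholomorphic to $\bbD$.
A \emph{multidisc embedding} is a holomorphic embedding $\fd:D_1\sqcup\dots\sqcup D_n\to D$, where $n\ge0$ and $D_1,\dots,D_n,D$ are discs. Its image may meet $\partial D$ in any way.
Under composition, these embeddings form the \emph{operad of conformal discs}.
A family $\fd_m$ of multidisc embeddings, indexed by a finite-dimensional complex manifold $M$ without boundary, is \emph{holomorphic} if $(m,w)\mapsto\fd_m(w)$ is holomorphic.
\end{defn}

A conformal net provides a Hilbert space $H_0(D)$ for every disc $D$.
It also provides a vector $\ket{x}_D\in H_0(D)$, called a \emph{worm insertion}, for every \emph{configuration} $x$ in $D$, that is, every suitable finite family of disjoint intervals in $D$ labelled by local observables \cite{HT25b}.
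These notions are recalled in Section~\ref{sec: background}.
The following is \cite[Thm.~A]{HT26}; we prove it as Theorem~\ref{thm: existence} and Proposition~\ref{prop: holomorphic}.

\begin{thmalpha}[Henriques--Tener]\label{thm: A}
Let $\cA$ be a conformal net. Every multidisc embedding $\fd:D_1\sqcup\dots\sqcup D_n\to D$ determines a unique bounded operator
\[
Y_\fd:H_0(D_1)\otimes\dots\otimes H_0(D_n)\to H_0(D)
\]
on the Hilbert space tensor product such that, for all configurations $x_j$ in $D_j$,
\begin{equation}\label{eq: defining}
Y_\fd\big(\ket{x_1}_{D_1}\otimes\dots\otimes\ket{x_n}_{D_n}\big)=\ket{\fd_*(x_1)\cdots\fd_*(x_n)}_D.
\end{equation}
These operators form an algebra over the operad of conformal discs.
For every holomorphic family $\fd_m$, the map $m\mapsto Y_{\fd_m}$ is holomorphic in the operator norm.
\end{thmalpha}

\subsubsection*{The method of proof, and earlier work}

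The difficulty in Theorem~\ref{thm: A} is boundedness for $n=2$.
In \cite{HT26}, it is obtained by attaching to each `four-pointed star' $\Sigma\subset\bbD$ a subspace $X(\Sigma)\subset H_0$, built from intertwiners supplied by the split property.
One proves that $X(\Sigma)$ is independent of the discs used to present $\Sigma$, by comparing localised elements of the centrally extended semigroup of annuli. One then proves that $X(\Sigma)$ is dense and increases with $\Sigma$.
Rotating a small star gives a family of intertwiners, which is shown to be strongly continuous and is integrated.
A last argument checks that the integral satisfies \eqref{eq: defining}.
Xu's exposition \cite[App.~A]{Xu26} keeps the stars and the comparison of presentations, and justifies the averaging by the Baire category theorem.
Wang and Yang \cite[\S5]{WY26} also use the split property and rotation averages to bound insertions from two disjoint discs. They start from a unitary vertex operator algebra, so their weight spaces are finite-dimensional by assumption.\footnote{Our comparison with \cite{WY26} is limited to its stated setting and its outline of the argument.}

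We take from \cite{HT26} the idea of combining the split property with an average over rotations, together with the reductions to two discs for existence and to one disc for holomorphicity.
Our contribution is the norm identity of Lemma~\ref{lem: norm}, which replaces the theory of stars.
Let $D_1,D_2\subset D$ be disjoint discs, and let $v$ be a linear combination of tensors $\ket{x_1}_{D_1}\otimes\ket{x_2}_{D_2}$.
Choose a small round disc $E$ between $D_1$ and $D_2$.
Performing the insertions of $v$ outside $E$ gives a bounded operator $T:H_0(E)\to H_0(D)$, and the vector to be estimated is $T\Omega_E$.
The norm identity shows that $\|T\eta\|\le C\|v\|$ whenever $\eta$ induces the product of the vacuum states on two given opposite intervals of $\partial E$.
One can choose $\eta$ so that each of its rotates has this property for one of two fixed pairs of intervals, and so that the mean of its rotates is a nonzero multiple of $\Omega_E$.
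The triangle inequality finishes the proof.

Thus only a vector is averaged, and no family of operators has to be controlled.
We estimate \eqref{eq: defining} itself, so there is no operator to identify afterwards.
The results that we quote are all used in \cite{HT26} as well, or are classical.
Beyond them, the proof of boundedness involves no unitaries implementing diffeomorphisms, no central extension, and neither injectivity nor dense range of the annulus operators.

\subsubsection*{The trace class condition}

For completeness, in Section~\ref{sec: trace} we also derive the main application \cite[Thm.~B]{HT26}, which had been conjectured in \cite[\S7]{MTW18}.

\begin{thmalpha}[Henriques--Tener]\label{thm: B}
The conformal Hamiltonian $L_0$ of any conformal net satisfies $\operatorname{tr}(r^{L_0})<\infty$ for $0\le r<1$. Its eigenspaces therefore have finite dimension.
\end{thmalpha}

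\section{Background}\label{sec: background}

This section lists the results on conformal nets that are used in the proof of Theorem~\ref{thm: A}. They all predate \cite{HT26}. Inner products are linear in the first variable.

\subsection{Conformal nets}

A conformal net is an inclusion-preserving assignment of von Neumann algebras $\cA(I)\subset B(H_0)$ to the closed intervals $I\subset S^1$, such that intervals with disjoint interiors have commuting algebras.
It is covariant under a strongly continuous projective unitary representation $U$ of the group of orientation-preserving diffeomorphisms of $S^1$, and a diffeomorphism that is the identity on $I$ acts trivially on $\cA(I)$.
On the M\"obius group, $U$ is a genuine representation, in which rotation by $t$ acts as $e^{itL_0}$ with $L_0\ge0$.
The M\"obius-invariant vectors are the multiples of a unit vector $\Omega$, which is cyclic for the algebra generated by all the $\cA(I)$.
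No assumption is made on the multiplicities of $L_0$.

We use the following consequences of the axioms. For the first three see \cite{GF93,BGL93}; the last is the main theorem of \cite{MTW18}.
\begin{itemize}
\item \emph{Uniqueness of the vacuum.} We have $\ker L_0=\bbC\Omega$. Hence, for all $\eta\in H_0$,
\begin{equation}\label{eq: average}
\frac1{2\pi}\int_0^{2\pi}e^{itL_0}\eta\,dt=\ip{\eta,\Omega}\,\Omega.
\end{equation}
\item \emph{Reeh--Schlieder theorem.} The vector $\Omega$ is cyclic and separating for every $\cA(I)$.
\item \emph{Haag duality.} If $I'$ is the closure of $S^1\setminus I$, then $\cA(I')'=\cA(I)$.
\item \emph{Split property.} If $I\cap J=\emptyset$, then $a\otimes b\mapsto ab$ extends to an isomorphism of von Neumann algebras $\cA(I)\mathbin{\bar\otimes}\cA(J)\to\cA(I)\vee\cA(J)$.
\end{itemize}

In the coordinate-free form of the net \cite{BDH15}, \cite[\S2]{HT25b}, every abstract oriented interval $I$ has an algebra $\cA(I)$, functorially in $I$.
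Every disc $D$ has a Hilbert space $H_0(D)$, with a unit vector $\Omega_D$ and actions of the algebras $\cA(I)$ for $I\subset\partial D$. For $D=\bbD$ these are the original data.
A biholomorphism $f:D\to D'$ induces a unitary $U_f:H_0(D)\to H_0(D')$ that respects the vacuum vectors and the actions.
In particular, the Reeh--Schlieder theorem and Haag duality hold on every $H_0(D)$.

\subsection{Worm insertions}

An oriented smooth interval $I$ in a disc $D$ is \emph{extendable} if it lies in the interior of a longer interval in $D$, and is oriented like $\partial D$ wherever it meets $\partial D$.
A \emph{configuration} in $D$ is a finite, possibly empty, set of disjoint extendable intervals $I$, each labelled by an element of $\cA(I)$.
We write $xy$ for the union of two disjoint configurations.
An embedding of discs $f$ carries a configuration $x$ to a configuration $f_*(x)$, and we omit $f_*$ when $f$ is an inclusion.

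The vectors $\ket{x}_D\in H_0(D)$ are constructed in \cite[\S5]{HT25b}, where the following properties are established.\footnote{The article \cite{HT25b} has a standing assumption that $L_0$ has finite multiplicities. It plays no role in these constructions, as is noted in \cite[\S2.3]{HT26} and explained further in \cite[Lem.~A.3]{Xu26}; the statement of Theorem~\ref{thm: A} already relies on this. We number the results of \cite{HT24,HT25a,HT25b} as they are cited in \cite{HT26}.}
\begin{itemize}
\item[(W1)] The empty configuration gives $\Omega_D$. A single interval $I\subset\partial D$ labelled by $a$ gives $a\Omega_D$. If $f:D\to D'$ is a biholomorphism, then $U_f\ket{x}_D=\ket{f_*(x)}_{D'}$.
\item[(W2)] \cite[Eqns.~(44), (48)]{HT25b} Let $E\subset F$ be discs, and let $x$ be a configuration in $F$ that is disjoint from $E$. There is a bounded operator $Y_{F,E}[x]:H_0(E)\to H_0(F)$ such that
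\[
Y_{F,E}[x]\,\ket{y}_E=\ket{xy}_F\qquad\text{for every configuration $y$ in $E$.}
\]
\item[(W3)] \cite[Lem.~5.5]{HT25b} For every interval $I\subset\partial E\cap\partial F$, the operator $Y_{F,E}[x]$ intertwines the two actions of $\cA(I)$.
\end{itemize}
We write $Y_{F,E}$ when $x$ is empty.
By (W1) and the Reeh--Schlieder theorem, worm insertions span a dense subspace of $H_0(D)$.
So (W2) determines its operator uniquely, and for discs $E\subset F\subset G$ we have
\begin{equation}\label{eq: compose}
Y_{G,F}[x]\,Y_{F,E}[y]=Y_{G,E}[xy].
\end{equation}
Note that (W2) concerns a single input, with $x$ held fixed. It gives no bound in terms of the norm of a vector $\ket{x}$.

\subsection{The semigroup of annuli}

For an embedding of one disc $f:D_1\to D$, the operator $Y_f:=Y_{D,f(D_1)}U_f$ satisfies \eqref{eq: defining}.
When $D_1=D=\bbD$, it is the action of a lift of $\bbD\setminus f(\mathring\bbD)$ to a central extension by $\bbC^\times$ of the semigroup of annuli \cite[Lem.~5.4]{HT25b}. In particular, $w\mapsto rw$ acts by $r^{L_0}$ for $0<r\le 1$.
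Holomorphic families of annuli have local holomorphic lifts \cite[Prop.~5.11]{HT24}, and the extension acts holomorphically \cite[Lem.~6.1, Thm.~6.4]{HT25a}.
We need this only in the following form, and not for the proof of boundedness.
\begin{itemize}
\item[(W4)] If $f_m:\bbD\to\bbD$ is a holomorphic family of embeddings, then locally in $m$ there are scalars $\lambda(m)\ne0$ such that $m\mapsto\lambda(m)Y_{f_m}$ is holomorphic in norm.
\end{itemize}

\section{The genus zero functorial CFT from product vectors}

Fix a conformal net $\cA$. We prove the norm identity first, then show that its hypotheses can be met, and then deduce Theorem~\ref{thm: A}.

\begin{defn}
Let $E$ be a disc, and let $K_1,K_2\subset\partial E$ be disjoint intervals.
We call $\eta\in H_0(E)$ a \emph{product vector} for $(K_1,K_2)$ if
\[
\ip{ab\,\eta,\eta}=\ip{a\Omega_E,\Omega_E}\,\ip{b\Omega_E,\Omega_E}\qquad\text{for all }a\in\cA(K_1),\ b\in\cA(K_2).
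\]
\end{defn}

Such a vector has norm one. It remains a product vector if the two intervals are interchanged or made smaller.

\begin{defn}
Let $D_1,D_2,E$ be disjoint discs in $\bbD$, and let $K_1,K_2\subset\partial E$ be disjoint intervals.
A \emph{pair of arms} based at $(K_1,K_2)$ consists of disjoint compact sets $B_1,B_2\subset\bbD$ such that $D_j\subset B_j$, $B_j\cap E\subset K_j$, and the sets
\[
E_1:=E\cup B_1,\qquad E_2:=E\cup B_2,\qquad F:=E\cup B_1\cup B_2
\]
are discs.
\end{defn}

In the following picture, the arms are shaded and $F$ is the whole figure.
\[
\begin{tikzpicture}[scale=.9]
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\filldraw[fill=gray!25] (30:1) to[out=-60,in=180] (1.5,.15) -- (2.3,.15)
 to[out=0,in=240] (2.807,.4) arc (150:-150:.8)
 to[out=120,in=0] (2.3,-.15) -- (1.5,-.15) to[out=180,in=60] (-30:1) -- cycle;
\draw (3.5,0) circle (.8);
\end{scope}}
\filldraw[fill=white] (0,0) circle (1);
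\draw[line width=2pt] (-42:1) arc (-42:42:1);
\draw[line width=2pt] (138:1) arc (138:222:1);
\node at (0,0) {$E$};
\node at (-3.5,0) {$D_1$};
\node at (3.5,0) {$D_2$};
\node at (-1.2,.85) {$K_1$};
\node at (1.25,.85) {$K_2$};
\end{tikzpicture}
\]

\begin{lem}\label{lem: norm}
Suppose given a pair of arms based at $(K_1,K_2)$, and a product vector $\eta$ for $(K_1,K_2)$.
For any finitely many scalars $\lambda_k$ and configurations $x_1^k$ in $D_1$ and $x_2^k$ in $D_2$,
\[
\Big\|\sum_k\lambda_k\,Y_{F,E}[x_1^kx_2^k]\,\eta\Big\|
=\|Y_{F,E}\,\eta\|\cdot\Big\|\sum_k\lambda_k\,\ket{x_1^k}_{E_1}\otimes\ket{x_2^k}_{E_2}\Big\|.
\]
\end{lem}

\begin{proof}
For $j=1,2$, let $p_j=(x_j,y_j)$ be a pair of configurations in $D_j$, and put
\[
g(p_1,p_2):=\big\langle Y_{F,E}[x_1x_2]\eta,\,Y_{F,E}[y_1y_2]\eta\big\rangle,
\qquad
g_j(p_j):=\big\langle\,\ket{x_j}_{E_j},\,\ket{y_j}_{E_j}\big\rangle.
\]
On expanding the squared norms, the claim becomes $g(p_1,p_2)=\|Y_{F,E}\,\eta\|^2\,g_1(p_1)\,g_2(p_2)$.

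We attach the arms one at a time, starting with $B_2$. Consider
\[
a:=Y_{F,E_2}[y_1]^*\,Y_{F,E_2}[x_1]\in B(H_0(E_2)),
\qquad
b:=Y_{E_2,E}[y_2]^*\,Y_{E_2,E}[x_2]\in B(H_0(E)).
\]
Since $B_2\cap E\subset K_2$, the interval of $\partial E$ complementary to $K_2$ lies in $\partial E_2$.
By (W3), $b$ commutes with the algebra of that interval, so $b\in\cA(K_2)$ by Haag duality.
That interval contains $K_1$, so $K_1$ is also an interval of $\partial E_2$, and $Y_{E_2,E}[x_2]$ intertwines the actions of $\cA(K_1)$.
In the same way, since $B_1\cap E_2\subset K_1$, the interval of $\partial E_2$ complementary to $K_1$ lies in $\partial F$, and so $a\in\cA(K_1)$.
Using \eqref{eq: compose}, we get
\[
Y_{F,E}[y_1y_2]^*\,Y_{F,E}[x_1x_2]=Y_{E_2,E}[y_2]^*\,a\,Y_{E_2,E}[x_2]=ba
\]
as operators on $H_0(E)$. Because $\eta$ is a product vector, it follows that
\[
g(p_1,p_2)=\ip{a\Omega_E,\Omega_E}\,\ip{b\Omega_E,\Omega_E}=\alpha(p_1)\,g_2(p_2),
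\]
where $\alpha(p_1):=\ip{a\Omega_E,\Omega_E}$ does not depend on $p_2$.

Attaching the arms in the other order gives $g(p_1,p_2)=g_1(p_1)\,\beta(p_2)$ for some function $\beta$.
Compare the two formulas at $p_2=(\emptyset,\emptyset)$, where $g_2=1$: this shows that $\alpha=c\,g_1$ for a constant $c$.
Hence $g(p_1,p_2)=c\,g_1(p_1)\,g_2(p_2)$.
Taking all four configurations empty gives $c=\|Y_{F,E}\,\eta\|^2$.
\end{proof}

The use of Haag duality to localise annuli with insertions goes back to \cite{HT25b}.
The construction of product vectors from the split property is classical \cite{Buc74,DL84}, and we need only a small addition to it.
Let $K:=\{e^{i\theta}:|\theta|\le\pi/12\}$.

\begin{lem}\label{lem: eta}
There is $\eta\in H_0$ with $\ip{\eta,\Omega}\ne0$ such that, for every $t\in\bbR$, the vector $e^{itL_0}\eta$ is a product vector for $(K,-K)$ or for $(iK,-iK)$.
\end{lem}

\begin{proof}
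Let $I:=\{e^{i\theta}:|\theta|\le\pi/3\}$ and $\cM:=\cA(I)\vee\cA(-I)$.
By the split property, the product of the two vacuum states is a normal state on $\cM$.
By the Reeh--Schlieder theorem $\Omega$ is separating for $\cM$, so every normal state on $\cM$ is a vector state \cite[Thm.~7.2.3]{KR86}.
This gives a product vector $\eta_0$ for $(I,-I)$.
Since $\Omega$ is cyclic for $\cM'$, which is spanned by its unitaries, some unitary $u\in\cM'$ has $\ip{u\eta_0,\Omega}\ne0$.
The vector $\eta:=u\eta_0$ is again a product vector for $(I,-I)$.

Rotations fix $\Omega$, so $e^{itL_0}\eta$ is a product vector for $(e^{it}I,-e^{it}I)$.
Choose an integer $l$ with $|t-l\pi/2|\le\pi/4$.
As $\pi/12+\pi/4=\pi/3$, we have $i^lK\subset e^{it}I$.
Thus $e^{itL_0}\eta$ is a product vector for $(i^lK,-i^lK)$, which up to order is one of the two stated pairs.
\end{proof}

The remaining lemma is plane geometry.
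By the smooth Riemann mapping theorem, the discs in $\bbC$ are the closed regions bounded by smooth Jordan curves.
Suppose that two disjoint such discs are joined by a smooth embedded arc that meets them only at its endpoints, and transversally.
Adding a thin \emph{band} along the arc, flared at its ends so as to create no corners, then yields a single disc. The band can be taken inside any neighbourhood of the arc.

\begin{lem}\label{lem: geometry}
Let $D_1,\dots,D_n\subset\bbD$ be disjoint discs, $n\ge2$, numbered so that no two are closer to each other than $D_1$ and $D_2$.
\begin{itemize}
\item[(i)] Some disc in $\bbD$ contains $D_1\cup D_2$ and is disjoint from $D_3,\dots,D_n$.
\item[(ii)] There is a round disc $E\subset\bbD\setminus(D_1\cup D_2)$ such that every pair of disjoint, diametrically opposite intervals of $\partial E$ is the base of a pair of arms.
\end{itemize}
\end{lem}

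\begin{proof}
Let $\gamma$ be a shortest line segment from $D_1$ to $D_2$.
By minimality, it misses $D_3,\dots,D_n$ and meets $D_1,D_2$ only at its endpoints, leaving each along the outward normal.
Neither endpoint is on $S^1$: at such a point the outward normal of $D_j$ would be that of $\bbD$, whereas $\gamma\subset\bbD$ by convexity.
So $\gamma\subset\mathring\bbD$, and adding a thin band along $\gamma$ proves (i).

For (ii), take round discs $E\subsetneq E_+\subset\mathring\bbD\setminus(D_1\cup D_2)$ centred at the midpoint of $\gamma$.
The two components of $\gamma\setminus\mathring E$ join $D_1$ and $D_2$ to opposite points of $\partial E$.
Given opposite intervals $K_1,K_2$, apply a twist of the plane that rotates $E$ and is the identity outside $E_+$, chosen to move these points to the midpoints of $K_1$ and $K_2$.
We obtain disjoint arcs $\gamma_j\subset\mathring\bbD$ from $D_j$ to the midpoint of $K_j$.
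Let $B_j$ be the union of $D_j$ and a thin band along $\gamma_j$.
\end{proof}

\begin{thm}\label{thm: existence}
For every multidisc embedding $\fd$, there is a unique bounded operator $Y_\fd$ satisfying \eqref{eq: defining}.
These operators form an algebra over the operad of conformal discs.
\end{thm}

\begin{proof}
Uniqueness holds because worm insertions span dense subspaces.
If $Y_{\fd'}$ and $Y_\fd$ exist, then $Y_{\fd'}\circ(1\otimes\dots\otimes Y_\fd\otimes\dots\otimes1)$ satisfies \eqref{eq: defining} for the composite $\fd'\circ_i\fd$.
So existence passes to composites, and the composition law is automatic. Compatibility with identities and permutations is also immediate from \eqref{eq: defining}.
For $n=0$ the operator is $1\mapsto\Omega_D$, and for $n=1$ it is the operator $Y_f$ of Section~\ref{sec: background}.
For $n\ge2$, after composing with biholomorphisms, we may suppose that $\fd$ is the inclusion of disjoint discs $D_j\subset\bbD$.
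By Lemma~\ref{lem: geometry}(i), it is a composite of an embedding of two discs and an embedding of $n-1$ discs.
By induction, only the case $n=2$ remains.

Take $E$ as in Lemma~\ref{lem: geometry}(ii), and identify $\partial E$ with $S^1$ and $H_0(E)$ with $H_0$ by an affine map.
Fix one pair of arms based at $(K,-K)$ and another based at $(iK,-iK)$. Let $C$ be the larger of the two resulting values of
\[
\|Y_{\bbD,F}\|\,\|Y_{F,E}\|\,\|Y_{E_1,D_1}\|\,\|Y_{E_2,D_2}\|.
\]
Fix also $\eta\in H_0(E)$ as in Lemma~\ref{lem: eta}.
Given finitely many scalars $\lambda_k$ and configurations $x_j^k$ in $D_j$, put
\[
v:=\sum_k\lambda_k\,\ket{x_1^k}_{D_1}\otimes\ket{x_2^k}_{D_2},
\qquad
T:=\sum_k\lambda_k\,Y_{\bbD,E}[x_1^kx_2^k].
\]
For each $t$, Lemma~\ref{lem: norm} applies to the unit vector $e^{itL_0}\eta$ and one of our two pairs of arms.
For that pair, $T=Y_{\bbD,F}\sum_k\lambda_kY_{F,E}[x_1^kx_2^k]$ by \eqref{eq: compose}, and therefore
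\[
\|Te^{itL_0}\eta\|\le\|Y_{\bbD,F}\|\,\|Y_{F,E}\|\,\big\|(Y_{E_1,D_1}\otimes Y_{E_2,D_2})v\big\|\le C\|v\|.
\]
The operator $T$ is bounded and does not depend on $t$. Averaging by means of \eqref{eq: average} gives
\[
\Big\|\sum_k\lambda_k\,\ket{x_1^kx_2^k}_\bbD\Big\|=\|T\Omega_E\|\le\frac{C}{|\ip{\eta,\Omega_E}|}\,\|v\|.
\]
The constant does not depend on the $\lambda_k$ or the $x_j^k$.
Hence \eqref{eq: defining} gives a well-defined bounded linear map on a dense subspace of $H_0(D_1)\otimes H_0(D_2)$, and $Y_\fd$ is its continuous extension.
\end{proof}

For holomorphic dependence we follow the argument of \cite{HT26}, adding a construction of the larger discs that it requires.

\begin{prop}\label{prop: holomorphic}
For every holomorphic family $\fd_m:D_1\sqcup\dots\sqcup D_n\to D$ of multidisc embeddings, the map $m\mapsto Y_{\fd_m}$ is holomorphic in norm.
\end{prop}

\begin{proof}
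We may take $D=\bbD$. There is nothing to prove for $n=0$.
For $n=1$, we may also take $D_1=\bbD$ and apply (W4).
Since $Y_{\fd_m}\Omega=\Omega$, the nonvanishing function $\lambda(m)=\ip{\lambda(m)Y_{\fd_m}\Omega,\Omega}$ is holomorphic, and we can divide by it.

For general $n$, fix $m_0$ and let $N_j$ be the closed $\varepsilon$-neighbourhood of $\fd_{m_0}(D_j)$ in $\bbC$.
For small $\varepsilon$ these are disjoint discs, and by Sard's theorem we can choose $\varepsilon$ so that their boundaries are transverse to $S^1$.
The component of $N_j\cap\bbD$ containing $\fd_{m_0}(D_j)$ is then a compact planar surface with finitely many corners.
It has no holes, because the inside of any Jordan curve in it lies in both $N_j$ and $\bbD$.
Its corners lie on $\partial N_j$, away from $\fd_{m_0}(D_j)$.
Rounding them off gives disjoint discs $D_j^+\subset\bbD$ such that $D_j^+$ is a neighbourhood of $\fd_{m_0}(D_j)$ relative to $\bbD$.

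For $m$ near $m_0$, the family $\fd_m$ thus restricts to holomorphic families $f_{j,m}:D_j\to D_j^+$.
If $\fd^+$ is the inclusion of the $D_j^+$ into $\bbD$, then Theorem~\ref{thm: existence} gives
\[
Y_{\fd_m}=Y_{\fd^+}\circ(Y_{f_{1,m}}\otimes\dots\otimes Y_{f_{n,m}}),
\]
which is holomorphic by the case $n=1$.
\end{proof}

This completes the proof of Theorem~\ref{thm: A}.

\section{The trace class condition}\label{sec: trace}

As in \cite[\S4]{HT26}, we pair a two-disc operator with the vacuum to get a Hilbert--Schmidt operator, and then recognise the latter as the operator of an annulus.
We make this identification directly from the Bisognano--Wichmann theorem. A related link between modular operators and $r^{L_0}$ was found in \cite{BDL07}.

The coordinate $u=i(1-w)/(1+w)$ takes $\bbD$ to the upper half-plane and the upper semicircle $I_+$ to the positive half-line.
For $t\in\bbC$, let $\delta_t$ be the automorphism of the Riemann sphere given by $u\mapsto e^tu$.
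Then $\delta_t(I_+)\subset\bbD$ for $0\le\operatorname{Im}t\le\pi$, and $\delta_{i\pi}(w)=1/w$.
Let $\Delta$ and $\Theta$ be the modular operator and the modular conjugation of $(\cA(I_+),\Omega)$.
The Bisognano--Wichmann theorem for conformal nets \cite{BGL93,GF93} says that $U_{\delta_t}=\Delta^{-it/2\pi}$ for real $t$, and that $\Theta$ implements the reflection $w\mapsto\bar w$. In particular, $\Theta$ commutes with $L_0$.

\begin{proof}[Proof of Theorem~\ref{thm: B}]
Let $h(w):=w/2$ and $k(w):=1/(2w)$. The involution $k$ exchanges the two boundary circles of the annulus $\{1/2\le|w|\le1\}$.
Let $R$ be a round disc in the interior of this annulus.
Choose a disc $G\subset\{1/2<|w|\le1\}$ that contains $k(R)$ and whose boundary contains an interval $J\subset I_+$.
(For instance, join $k(R)$ by a band to a small disc lying along $I_+$.)

Let $\fd:G\sqcup\bbD\to\bbD$ be the inclusion on $G$ and $h$ on $\bbD$.
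For $a\in\cA(J)$ and a configuration $y$ in $\bbD$, properties (W2) and (W3) give
\[
Y_\fd(a\Omega_G\otimes\ket{y}_\bbD)=Y_{\bbD,G}[h_*(y)]\,a\Omega_G=a\,\ket{h_*(y)}_\bbD=a\,2^{-L_0}\ket{y}_\bbD.
\]
By Theorem~\ref{thm: A}, $\ip{Y_\fd(\,\cdot\,),\Omega}$ is a bounded functional on $H_0(G)\otimes H_0$.
It therefore has the form $\zeta\otimes\xi\mapsto\ip{\xi,S\zeta}$ for an antilinear Hilbert--Schmidt operator $S:H_0(G)\to H_0$.
The last display shows that $Sa\Omega_G=2^{-L_0}a^*\Omega$, and so
\begin{equation}\label{eq: S}
\Theta S\,a\Omega_G=2^{-L_0}\Delta^{1/2}a\Omega.
\end{equation}

We claim that $\Theta S=Y_{k|_G}$.
The maps $f_t:=h\circ\delta_t$ send $J$ into $\frac12\bbD$ for $t\in[0,i\pi]$.
By compactness, there is a thin disc $G'\subset\bbD$ with $J\subset\partial G'$ that is embedded in $\bbD$ by $f_t$ for all $t$ in an open rectangle containing $[0,i\pi]$.
By Proposition~\ref{prop: holomorphic}, the function
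\[
t\mapsto Y_{f_t|_{G'}}\,a\Omega_{G'}=\ket{(f_t)_*(a)}_\bbD
\]
is holomorphic on this rectangle.
For real $t$, it equals $2^{-L_0}U_{\delta_t}a\Omega=2^{-L_0}\Delta^{-it/2\pi}a\Omega$.
Since $a\Omega$ is in the domain of $\Delta^{1/2}$, the last expression is continuous on the strip $0\le\operatorname{Im}t\le\pi$ and holomorphic inside it.
The two functions agree on a boundary segment of the strip, hence also at $t=i\pi$, where $f_t=k$.
Together with \eqref{eq: S}, this gives
\[
\Theta S\,a\Omega_G=\ket{k_*(a)}_\bbD=Y_{k|_G}\,a\Omega_G,
\]
and the claim follows from the Reeh--Schlieder theorem.

So $Y_{k|_G}$ is Hilbert--Schmidt.
The inclusion $R\subset\bbD$ factors as $R\xrightarrow{k}G\xrightarrow{k}\bbD$, so $Y_{\bbD,R}$ is Hilbert--Schmidt too.
An automorphism of $\bbD$ takes $R$ to a disc $r\bbD$, and $Y_{\bbD,R}$ equals $r^{L_0}$ up to unitaries on both sides.
If $R$ has diameter $[3/4,1-\varepsilon]$ and $\varepsilon\to0$, then its hyperbolic radius tends to infinity, so $r\to1$.
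As $L_0\ge0$, it follows that $r^{L_0}$ is Hilbert--Schmidt for every $0\le r<1$.
Finally, $r^{L_0}$ is the square of $(\sqrt r\,)^{L_0}$, and hence is trace class.
\end{proof}

\end{document}
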